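\documentclass[reqno,11pt]{amsart}
\usepackage[top=2.0cm,bottom=2.0cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\allowdisplaybreaks[4]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ddt}{\tfrac{\rm d}{{\rm d}t}}

\begin{document}

\title[Compressibility prevents cusps in liquid crystals]{Compressibility prevents cusp formation in the Ericksen--Leslie parabolic-hyperbolic liquid crystal model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the incompressible Ericksen--Leslie model with director inertia, smooth planar waves can break in finite time when the splay and bend constants differ. We show that these cusp singularities are caused by the constraint of incompressibility.

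For planar flows of the compressible model, with any Mach number, any Frank constants and any dissipative Leslie coefficients, a smooth solution persists as long as its density stays bounded above and away from zero. For a class of Leslie coefficients in which the incompressible model is known to form cusps, we prove that every smooth solution is global, under an explicit bound on the elastic anisotropy that involves neither the data nor the Mach number. As the Mach number $\eps$ tends to zero, these solutions, for well-prepared data of any size, converge at the rate $O(\eps)$ throughout the lifespan of the incompressible solution. For unequal Frank constants this lifespan can be finite. Thus a family of global smooth solutions acquires a singularity in the incompressible limit.
\end{abstract}

\keywords{Compressible Ericksen--Leslie model; Director inertia; Variational wave equation; Global classical solution; Incompressible limit}
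\subjclass[2020]{76A15, 35A01, 35B25, 35B44}
\maketitle

\section{Introduction}

\subsection{The compressible Ericksen--Leslie model with inertia}

The theory of Ericksen \cite{Er} and Leslie \cite{Le} describes a nematic liquid crystal by a density $\rho$, a velocity $\bu$ and a unit director $\bd$. We use the dimensionless form of \cite{GJLLT}, with Mach number $\eps>0$ and the other dimensionless numbers equal to one, and we allow the general Oseen--Frank energy
\[
W=\tfrac12k_1(\dv\bd)^2+\tfrac12k_2(\bd\cdot\curl\bd)^2+\tfrac12k_3|\bd\times\curl\bd|^2,\qquad k_1,k_2,k_3>0.
\]
The equations are
\begin{equation}\label{EL}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho\bu)=0,\\[1mm]
\rho\dot\bu+\eps^{-2}\nabla\rho^\gamma=\dv(\Sigma_1+\Sigma_2+\Sigma_3),\\[1mm]
\rho\ddot\bd=\dv W_{\nabla\bd}-W_{\bd}+\Gamma\bd+\lambda_1N+\lambda_2A\bd .
\end{array}\right.
\end{equation}
Here $\gamma>1$, a dot is the material derivative, and $\Gamma$ is the multiplier for $|\bd|=1$. The matrices $A$ and $B$ are the symmetric and skew parts of $(\partial_iu_j)$, and $N=\dot\bd+B\bd$. With $(\dv\Sigma)_j=\partial_i\Sigma_{ij}$, the stresses are
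\begin{align*}
\Sigma_1&=\mu_4A+\xi(\dv\bu)I,\qquad (\Sigma_2)_{ij}=W\delta_{ij}-W_{\partial_i\bd}\cdot\partial_j\bd,\\
\Sigma_3&=\mu_1(\bd\cdot A\bd)\bd\otimes\bd+\mu_2\bd\otimes N+\mu_3N\otimes\bd+\mu_5\bd\otimes A\bd+\mu_6A\bd\otimes\bd .
\end{align*}
Throughout, the coefficients satisfy the same relations and sign conditions as in \cite{GJLLT}:
\begin{equation}\label{coef}
\begin{gathered}
\lambda_1=\mu_2-\mu_3,\qquad\lambda_2=\mu_5-\mu_6,\qquad\mu_2+\mu_3=\mu_6-\mu_5,\\
\mu_1\ge0,\quad\mu_4>0,\quad\tfrac12\mu_4+\xi\ge0,\quad\lambda_1<0,\quad\mu_5+\mu_6+\tfrac{\lambda_2^2}{\lambda_1}\ge0.
\end{gathered}
\end{equation}
For $k_1=k_2=k_3$, system \eqref{EL} is the one studied there.

\subsection{Planar flows}

Let all fields depend only on $t$ and $x=x_1\in\T=\mathbb R/\mathbb Z$, and let $\bu=(u,w,0)$ and $\bd=(\cos\theta,\sin\theta,0)$. Then $W=\frac12c^2\theta_x^2$, where
\[
c=c(\theta)=(k_1\sin^2\theta+k_3\cos^2\theta)^{1/2},
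\]
and \eqref{EL} becomes
\begin{equation}\label{csys}
\left\{\begin{array}{l}
\rho_t+(\rho u)_x=0,\\[1mm]
\rho\dot u+\eps^{-2}(\rho^\gamma)_x=\big(\sigma_1-\tfrac12c^2\theta_x^2\big)_x,\\[1mm]
\rho\dot w=(\sigma_2)_x,\\[1mm]
\rho\ddot\theta+h=c(c\theta_x)_x .
\end{array}\right.
\end{equation}
Here $\sigma_j=(\Sigma_1+\Sigma_3)_{1j}$ and $h=-(\lambda_1N+\lambda_2A\bd)\cdot(-\sin\theta,\cos\theta,0)$. Thus
\[
(\sigma_1,\sigma_2,h)=\mathbb L(\theta)(u_x,w_x,\dot\theta)
\]
for a smooth periodic $3\times3$ matrix $\mathbb L(\theta)$. By \eqref{coef} it is symmetric. With $\nu=\mu_4+\xi>0$, its quadratic form is
\[
\nu u_x^2+\tfrac12\mu_4w_x^2+\mu_1(\bd\cdot A\bd)^2-\lambda_1\big|N+\tfrac{\lambda_2}{\lambda_1}A\bd\big|^2+\big(\mu_5+\mu_6+\tfrac{\lambda_2^2}{\lambda_1}\big)|A\bd|^2,
\]
so $\mathbb L$ is uniformly positive definite. We prescribe
\begin{equation}\label{data}
(\rho,u,w,\theta,\dot\theta)|_{t=0}=(\rho_0,u_0,w_0,\theta_0,z_0)\in C^\infty(\T),\qquad\rho_0>0.
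\end{equation}

In the incompressible model $\rho=1$ and $u$ is constant. Taking $u=0$, the second equation of \eqref{csys} only determines the pressure. What remains is the system for Poiseuille flow,
\begin{equation}\label{isys}
\bar w_t=(\bar\sigma_2)_x,\qquad\bar\theta_{tt}+\bar h=c(\bar\theta)\big(c(\bar\theta)\bar\theta_x\big)_x,
\end{equation}
where $\bar\sigma_2$ and $\bar h$ are the last two components of $\mathbb L(\bar\theta)(0,\bar w_x,\bar\theta_t)$.

We shall pay special attention to the Leslie coefficients
\begin{equation}\label{special}
\mu_1=\mu_5=\mu_6=0,\qquad\mu_2=-\mu_3 .
\end{equation}
For them $\mathbb L$ is constant. With $\gamma_1=-\lambda_1$ we have
\begin{equation}\label{law}
\sigma_1=\nu u_x,\qquad\sigma_2=\alpha(w_x-\beta\dot\theta),\qquad h=\gamma_*\dot\theta-\beta\sigma_2,
\end{equation}
where
\[
\alpha=\frac{\mu_4}2+\frac{\gamma_1}4,\qquad\beta=\frac{\gamma_1}{2\alpha},\qquad\gamma_*=\gamma_1-\alpha\beta^2=\frac{2\gamma_1\mu_4}{2\mu_4+\gamma_1}>0 .
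\]

\subsection{Historical remarks}

For equal Frank constants, local solutions and small global solutions of the inertial model were constructed by Jiang and Luo \cite{JL} in the incompressible case, and by Jiang, Luo and Tang \cite{JLT} in the compressible case. Small solutions without damping are treated in \cite{CW,HJLZ}. Guo, Jiang, Li, Luo and Tang \cite{GJLLT} justified the limit $\eps\to0$ for small well-prepared data. In their regime the two models have the same qualitative behaviour.

For $k_1\ne k_3$ the incompressible model develops singularities. When the flow and the damping are neglected, \eqref{isys} is the variational wave equation $\theta_{tt}=c(c\theta_x)_x$; see Hunter and Saxton \cite{HS}. Glassey, Hunter and Zheng \cite{GHZ} proved that its smooth solutions can form cusps, at which $\theta$ stays continuous while $\theta_t$ and $\theta_x$ become unbounded. Weak continuations were built in \cite{ZZ,BZ,BH}.

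Chen, Huang and Liu \cite{CHL} showed that viscosity and backflow do not remove the cusps. They proved blow-up for \eqref{isys} on the line, with coefficients in the class \eqref{special}. General Leslie coefficients were treated by Chen and Sofiani \cite{CS}. A different kind of singularity, in two dimensions, is described in \cite{CHX}.

One-dimensional compressible flows with large data have been studied without director inertia. See \cite{DLWW} for classical solutions of a simplified model, and \cite{GHW} for weak solutions with the Leslie stress. We know of no earlier global regularity theorem for \eqref{csys} with large data and $k_1\ne k_3$.

This paper asks whether the two inertial models still behave alike at a singularity. They do not.

\subsection{Notations and main results}

We write $\|\cdot\|_r$ for the norm of $L^r(\T)$. The letter $C$ denotes constants whose dependence is specified where they are used. Problem \eqref{csys}--\eqref{data} has a unique smooth solution with positive density on a maximal interval $[0,T_\eps)$; see Section \ref{prelim}.

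The first theorem holds for all the coefficients allowed by \eqref{coef}.

\begin{thm}[Absence of cusps]\label{T1}
Let $\eps,k_1,k_3>0$ and $\gamma>1$. If $T_\eps<\infty$, then
\[
\sup_{[0,T_\eps)\times\T}\big(\rho+\rho^{-1}\big)=\infty .
\]
\end{thm}

The second theorem also excludes degeneration of the density. We measure the elastic anisotropy by
\[
K=\max_\theta\frac{|c'(\theta)|}{c(\theta)}=\frac{|k_1-k_3|}{2\sqrt{k_1k_3}} .
\]

\begin{thm}[Global classical solutions]\label{T2}
Assume \eqref{special} and
\begin{equation}\label{cond}
(2\nu+\gamma_1)K^2\le\gamma_* .
\end{equation}
Then $T_\eps=\infty$ for every $\eps>0$, every $\gamma>1$ and all data \eqref{data}.
\end{thm}

\begin{rem}
Condition \eqref{cond} involves only material constants, and it always holds when $k_1=k_3$. For $\mu_3=\mu_4=1$ and $\xi=0$ it means $\frac{3-\sqrt5}2\le k_3/k_1\le\frac{3+\sqrt5}2$.
\end{rem}

The last theorem compares these global solutions with the incompressible model.

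\begin{thm}[Incompressible limit]\label{T3}
Assume \eqref{special} and \eqref{cond}. Fix data \eqref{data} with $\rho_0=1$ and $u_0=0$. Let $(\rho^\eps,u^\eps,w^\eps,\theta^\eps)$, $0<\eps\le1$, be the global solutions of \eqref{csys}. Let $(\bar w,\bar\theta)$ be the smooth solution of \eqref{isys} with data $(w_0,\theta_0,z_0)$, and let $T_*$ be its lifespan.
\begin{enumerate}
\item For every $T<T_*$ there is $C_T$, independent of $\eps$, such that on $[0,T]$
\begin{multline*}
\int_\T\rho^\eps\big(|u^\eps|^2+|w^\eps-\bar w|^2+|\theta^\eps-\bar\theta|^2+|\dot\theta^\eps-\bar\theta_t|^2\big)\,dx\\
+\|c(\theta^\eps)\theta^\eps_x-c(\bar\theta)\bar\theta_x\|_2^2+\eps^{-2}\|\rho^\eps-1\|_2^2\le C_T\eps^2 .
\end{multline*}
\item If $k_1=k_3$, then $T_*=\infty$.
\item If $k_1\ne k_3$, there are data of arbitrarily small energy for which $T_*<1$. Whenever $T_*<\infty$,
\[
\lim_{\eps\to0}\ \sup_{[0,T_*]\times\T}\big(|\dot\theta^\eps|+|\theta^\eps_x|\big)=\infty ,
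\]
although the supremum is finite for each $\eps>0$.
\end{enumerate}
\end{thm}

\begin{rem}
The proofs use \eqref{special} only through the form \eqref{law}. In the model of \cite{GJLLT}, twist waves $\bd=(0,\cos\theta,\sin\theta)$, $\bu=(u,0,0)$ satisfy \eqref{csys} and \eqref{law} with $w=0$, $\beta=0$, $\gamma_*=\gamma_1$ and constant $c$. For twist waves, Theorem \ref{T2} and parts (1) and (2) of Theorem \ref{T3} therefore hold for all coefficients satisfying \eqref{coef}.
\end{rem}

\begin{rem}
All our results concern planar flows. We do not know whether the density can degenerate when \eqref{special} or \eqref{cond} fails. We also do not identify the limit of $\theta^\eps$ after $T_*$. It would be interesting to know whether it is a dissipative solution in the spirit of \cite{ZZ,BH}.
\end{rem}

\subsection{Sketch of proofs}

Put $q=c\theta_x$. Near an incipient cusp the elastic stress $\frac12q^2$ is large. An incompressible fluid balances it by an arbitrarily negative pressure. The pressure $\eps^{-2}\rho^\gamma$ cannot be negative, so a compressible fluid expands instead, at the rate $u_x\approx q^2/(2\nu)$. Heuristically, the Riccati equation that produces the cusp then gains a cubic term. Along a characteristic,
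\[
2\,\frac{dq}{dt}\approx\frac{c'}c\,q^2-\gamma_*q-\frac{q^3}{2\nu}.
\]
We cannot argue along characteristics, however. The wave speed depends on $\rho$, and the equations for the Riemann variables contain $\rho_x$. The proof proceeds as follows.

\begin{enumerate}
\item We work in mass coordinates and differentiate only in time, so that no space derivative of the density appears. Material derivatives are used in this way by Hoff \cite{Ho}. Our coupling resembles the Kerr--Debye model of optics, in which Carbou and Hanouzet \cite{CH} showed that shocks do not form.

\item The resulting identity contains the good term $-q^2q_t^2$. It also contains cubic terms in which $\dot\theta$ or the effective flux multiplies $q_t^2$ or $\ddot\theta^2$. These have no sign, and the energy does not control them. We remove one combination of them by a weight built from $c(\theta)$ and a time primitive of the flux. This primitive goes back to Kazhikhov and Shelukhin \cite{KS}.

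\item The remaining combination is a Jacobian, which we remove by a normal form correction in the spirit of \cite{Sh}. The correction produces one more term of top order, and that term has the dissipative sign. This is Lemma \ref{Lkey}, the main step of the paper.

\item For Theorem \ref{T1}, the weight is constructed from a space-time $L^4$ bound on $q$. For Theorem \ref{T2} no lower bound on $\rho$ is available in advance. We therefore keep all estimates uniform near vacuum, and condition \eqref{cond} makes the dissipation coercive there.
\end{enumerate}

Theorem \ref{T3} combines a modulated energy estimate, as in \cite{GJLLT}, with the blow-up argument of \cite{GHZ,CHL}, which we reproduce on the torus.

\subsection{Organization of the paper}

Section \ref{S2} contains the estimates for general coefficients and the proof of Theorem \ref{T1}. Theorem \ref{T2} is proved in Section \ref{S3}, and Theorem \ref{T3} in Section \ref{S4}.

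\section{Absence of cusps: Proof of Theorem \ref{T1}}\label{S2}

\subsection{Preliminaries}\label{prelim}

We may assume $\int_\T\rho_0\,dx=1$. Indeed, rescaling $\rho$ and $t$ changes $\eps$ and multiplies all viscosities by one constant, which preserves our hypotheses.

We pass to the mass coordinate $y\in\T$, for which $dy=\rho\,dx$. From now on $\partial_t$ is taken at fixed $y$, and integrals and norms refer to $dy$. Set
\begin{gather*}
v=1/\rho,\quad U=(u,w),\quad\eta=(\eta_1,\eta_2)=U_y/v,\quad z=\theta_t,\quad q=c\theta_y/v,\quad k=c'/c,\\
p=\eps^{-2}(v^{-\gamma}-1),\qquad F=(F_1,F_2)=\big(\sigma_1-p-\tfrac12q^2,\ \sigma_2\big).
\end{gather*}
Then $(\sigma_1,\sigma_2,h)=\mathbb L(\theta)(\eta,z)$, and \eqref{csys} reads
\begin{equation}\label{lag}
v_t=v\eta_1,\qquad U_t=F_y,\qquad z_t+vh=cq_y,\qquad v\big(q_t+(\eta_1-kz)q\big)=cz_y .
\end{equation}
The last equation is $(vq/c)_t=z_y$.

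Let $\mathbb A(\theta)$ be the upper left $2\times2$ block of $\mathbb L(\theta)$. Let $M(\theta)$ be the first row of $\mathbb A^{-1}$, and let $m(\theta)>0$ be its first entry. Solving the definition of $F$ for $\eta_1$ gives
\begin{equation}\label{eta}
\eta_1=\varphi+m\big(p+\tfrac12q^2\big),\qquad\varphi:=M(\theta)\cdot F+\ell(\theta)z,
\end{equation}
with a smooth periodic function $\ell$.

Together with $\theta_t=z$, system \eqref{lag} is symmetric hyperbolic in $(v,\theta,z,q)$ and strongly parabolic in $U$. The relation $vq=c\theta_y$ is propagated. We use the standard local theory for such systems \cite{Ka}: smooth data with $v>0$ have a unique smooth solution, which can be continued as long as $\|1/v\|_\infty$ and the $H^2$ norm of $(v,\theta,z,q,U)$ remain bounded.

We have $\int v=1$, and we write $\|f\|_v^2=\int vf^2$. With $P(v)=\frac{v^{1-\gamma}-1}{\gamma-1}+v-1\ge0$, the energy law is
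\begin{equation}\label{energy}
E:=\int\Big(\tfrac12\big(|U|^2+z^2+vq^2\big)+\eps^{-2}P(v)\Big),\qquad
E'=-\int v\,\mathbb L(\eta,z)\cdot(\eta,z).
\end{equation}
Hence $D:=\|\eta\|_v^2+\|z\|_v^2$ is integrable in time. We shall use
\begin{equation}\label{sob}
\|f\|_\infty^2\le\|f\|_v^2+2\int|ff_y|,\qquad\|U\|_\infty\le C(1+D^{1/2}).
\end{equation}

In the rest of this section we consider a smooth solution on $[0,T)$, $T<\infty$, such that
\begin{equation}\label{vlow}
v\ge v_->0 .
\end{equation}
Then $p$ is bounded, $|p_t|\le C|\eta_1|$, and $\|f\|_2\le C\|f\|_v$. Constants may depend on the coefficients, the data, $\eps$, $T$ and $v_-$. \emph{Until Section \ref{proof1} they do not depend on an upper bound for $v$.} Put
\[
a=z_t,\qquad r=q_t,\qquad b=qq_t,\qquad X=1+\int\big(|U_t|^2+a^2+vr^2\big),
\]
and let $\Theta=1+|\eta|+|z|+q^2$. Note that $|F|+|h|\le C\Theta$.

\begin{lem}\label{Lfix}
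At each time in $[0,T)$,
\begin{gather}
\|\Theta\|_v^2+\|\Theta\|_\infty\le CX^{1/2},\qquad\int\frac{z_y^2}v\le CX,\qquad\|F\|_\infty+\|z\|_\infty\le CX^{3/8},\label{fix1}\\
\int v\Theta^4\le C(1+D)X.\label{fix2}
\end{gather}
\end{lem}

\begin{proof}
Since $|q_y|\le C(|a|+v|h|)$ and $\|q\|_v\le C$, inequality \eqref{sob} gives
\[
\|q\|_\infty^2\le C(X^{1/2}+D^{1/2}).
\]
Differentiating the definition of $E$ and using \eqref{energy}, we get
\[
D\le C\Big|\int\big(U\cdot U_t+za+vqr+\tfrac12v\eta_1q^2-pv\eta_1\big)\Big|\le CX^{1/2}+CD^{1/2}(1+\|q\|_\infty).
\]
The two inequalities imply $D+\|q\|_\infty^2\le CX^{1/2}$. Hence $\|\Theta\|_v^2\le CX^{1/2}$.

By \eqref{lag}, $\int z_y^2/v\le C(X+\|q\|_\infty^2D)\le CX$ and $\int|F_y|^2/v\le CX$. Now \eqref{sob} gives $\|F\|_\infty^2+\|z\|_\infty^2\le CX^{3/4}$. Finally $\Theta\le C(1+|F|+|z|+q^2)$, because $\mathbb A$ is invertible. This proves \eqref{fix1}.

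For \eqref{fix2}, note that $\Theta\le C(1+|\eta|+|z|+|F_1|)$ and
\[
\int v(1+|\eta|+|z|)^4\le C\|\Theta\|_\infty^2(1+D)\le C(1+D)X.
\]
It remains to bound $\int vF_1^4\le\|F_1\|_\infty^2\|F_1\|_v^2$. The identity $\|F_1\|_v^2=\int vF_1(\sigma_1-p-\frac12q^2)$ yields
\[
\|F_1\|_v^2\le C(1+D+\|F_1\|_\infty).
\]
If $\|F_1\|_\infty\le1+D$, we are done. Otherwise $\|F_1\|_v^2\le C\|F_1\|_\infty$, and \eqref{sob} gives
\[
\|F_1\|_\infty^2\le C\|F_1\|_\infty+C\|F_1\|_\infty^{1/2}X^{1/2}.
\]
In that case $\int vF_1^4\le C\|F_1\|_\infty^3\le CX$.
\end{proof}

\subsection{A weighted estimate for the time derivatives}

Fix $s\in[0,T)$; constants may now depend on $s$. Suppose that we are given a function $\Lambda\in L^1(s,T)$ with $\Lambda\ge1+D$, and a smooth function $\Psi$ on $[s,T)\times\T$, such that
\begin{equation}\label{Psi}
|\Psi|\le C,\qquad|\Psi_t-\varphi|+|\Psi_y-\ell\theta_y|\le C\Lambda^{1/2}.
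\end{equation}
Such pairs are constructed in Sections \ref{proof1} and \ref{S3}. Define
\[
\omega=c^{-3}e^{\frac32\Psi},\qquad f=\tfrac34\varphi-\tfrac12kz,\qquad
\cD=\|a\|_v^2+\|b\|_v^2+\|\eta_t\|_v^2 .
\]
We call a quantity \emph{negligible} if, for every $\delta>0$, its absolute value is at most $\delta\cD+C_\delta\Lambda X$. We write $I\simeq J$ when $I-J$ is negligible.

From the definitions,
\begin{equation}\label{Ft}
F_t=\mathbb A\eta_t-(b,0)+O(|a|+\Theta^2),\qquad U_{ty}=v\big(\eta_t+O(\Theta^2)\big).
\end{equation}
Since $U_t=F_y$ has mean zero, \eqref{fix2} gives
\begin{equation}\label{Ut}
\|F_t\|_v^2+\int\frac{|U_{ty}|^2}v+\|U_t\|_\infty^2\le C(\cD+\Lambda X).
\end{equation}
By Lemma \ref{Lfix}, \eqref{Ut}, the bound $\|q\|_2\le C$ and the Cauchy--Schwarz inequality, the following four quantities are negligible:
\begin{equation}\label{negl}
\begin{gathered}
\int v\Theta^2\big(\Theta^2+|a|+|b|+|\eta_t|\big),\qquad\Lambda^{1/2}\int\big(a^2+vr^2\big),\\
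\Lambda^{1/2}\int v\Theta\big(|b|+\Theta^2\big),\qquad\int|q||a|\big(|U_t|+\Lambda^{1/2}\Theta\big).
\end{gathered}
\end{equation}

\begin{lem}\label{Lkey}
Let
\[
\cX=\tfrac12\int\omega(a^2+vr^2)+\int c\omega f\,qz_y .
\]
The last integral is $O(X^{7/8})$, and
\begin{equation}\label{key}
\ddt\cX\simeq-\int\omega v\Big(\tfrac32mb^2+\tfrac14\eta_{1,t}\,b-\big(3k-\tfrac94\ell\big)ab+ah_t\Big).
\end{equation}
\end{lem}

\begin{proof}
The last integral in $\cX$ is at most $C\|f\|_\infty\|q\|_v(\int z_y^2/v)^{1/2}$. This is $O(X^{7/8})$ by \eqref{fix1}.

\smallskip
\emph{Step 1. The weighted identity.} Divide the last two equations of \eqref{lag} by $c$, differentiate in $t$, and multiply by $c$. This gives
\begin{align*}
a_t&=cr_y+kza-vh_t+vO(\Theta^2),\\
vr_t&=ca_y-2v(\eta_1-kz)r-v(\eta_{1,t}-ka)q+vq\,O(\Theta^2).
\end{align*}
By \eqref{Psi} and $c\theta_y=vq$,
\begin{equation}\label{om}
\omega_t=\omega\big(\tfrac32\varphi-3kz\big)+O(\Lambda^{1/2}),\qquad
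(c\omega)_y=\big(\tfrac32\ell-2k\big)\omega vq+O(\Lambda^{1/2}).
\end{equation}
Multiply the two equations by $\omega a$ and $\omega r$, add, and integrate. The terms with space derivatives give
\[
\int c\omega(ar)_y\simeq\int\omega v\big(2k-\tfrac32\ell\big)ab .
\]
Using $v_t=v\eta_1$, \eqref{om} and the first two quantities in \eqref{negl}, we obtain
\begin{align*}
\ddt\,\tfrac12\int\omega(a^2+vr^2)\simeq{}&\int\omega\Big(fa^2+\big(\tfrac34\varphi+\tfrac12kz-\tfrac32\eta_1\big)vr^2\Big)\\
&+\int\omega v\Big(\big(3k-\tfrac32\ell\big)ab-\eta_{1,t}b-ah_t\Big).
\end{align*}
By \eqref{eta}, the coefficient of $vr^2$ in the first integral equals $-f-\frac32m(p+\frac12q^2)$. Since $p$ is bounded,
\begin{equation}\label{step1}
\begin{aligned}
\ddt\,\tfrac12\int\omega(a^2+vr^2)\simeq{}&\int\omega f(a^2-vr^2)\\
&+\int\omega v\Big(-\tfrac34mb^2+\big(3k-\tfrac32\ell\big)ab-\eta_{1,t}b-ah_t\Big).
\end{aligned}
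\end{equation}

\smallskip
\emph{Step 2. The Jacobian.} By \eqref{lag},
\[
a^2-vr^2=c\,(z_tq_y-q_tz_y)-vha+v(\eta_1-kz)b .
\]
After multiplication by $\omega f$, the last two terms are negligible. Put $g=c\omega f$. Since $z_tq_y-q_tz_y=(qz_t)_y-(qz_y)_t$, we get
\begin{equation}\label{step2}
\int\omega f(a^2-vr^2)\simeq-\ddt\int gqz_y+\int q\,(g_tz_y-g_yz_t).
\end{equation}
Write $f=\frac34M\cdot F+jz$, where $j=\frac34\ell-\frac12k$ is a function of $\theta$. By \eqref{om},
\begin{align*}
g_t&=c\omega\big(\tfrac34M\cdot F_t+jz_t\big)+O\big(\Theta^2+\Lambda^{1/2}\Theta\big),\\
g_y&=c\omega\big(\tfrac34M\cdot U_t+jz_y\big)+O\big(v|q|\Theta+\Lambda^{1/2}\Theta\big).
\end{align*}
The two terms containing $j$ cancel in $g_tz_y-g_yz_t$. Moreover, \eqref{lag} and the time derivative of \eqref{eta} give
\[
cqz_y=v\big(b+O(\Theta^2)\big),\qquad M\cdot F_t=\eta_{1,t}-mb-\ell a+O(\Theta^2).
\]
Every term except the product of these two leading parts is bounded by the quantities in \eqref{negl}. Therefore
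\[
\int q\,(g_tz_y-g_yz_t)\simeq\tfrac34\int\omega v\,(\eta_{1,t}-mb-\ell a)\,b .
\]
Inserting this and \eqref{step2} into \eqref{step1} proves \eqref{key}.
\end{proof}

\subsection{Higher order estimates}

\begin{lem}\label{Lcont}
If $X$ is bounded on $[s,T)$ and $\int_s^T\cD\,dt<\infty$, then the solution extends smoothly beyond $T$.
\end{lem}

\begin{proof}
By Lemma \ref{Lfix}, $\Theta$ is bounded. Since $v_t=v\eta_1$ and $\theta_t=z$, so are $v$ and $\theta$. Put
\[
V=(a,r,\eta_t),\qquad Y=1+\int\big(|U_{tt}|^2+a_t^2+vr_t^2\big).
\]
By hypothesis $\|V\|_2^2\in L^1(s,T)$, and $a$, $r$, $U_t$ are bounded in $L^2$.

By \eqref{Ft},
\[
\|\eta_t\|_2^2\le C+C\int F_t\cdot U_{ty}=C-C\int U_{tt}\cdot U_t\le CY^{1/2}.
\]
The equations differentiated once give $F_{ty}=U_{tt}$ and $|a_y|+|r_y|\le C(1+|V|+|a_t|+|r_t|)$. Hence $\|(a,r,F_t)\|_{H^1}^2\le CY$. By \eqref{Ft} again, $\|V\|_\infty^2\le CY$.

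A second differentiation in time gives $U_{ttt}=F_{tty}$ and
\begin{gather*}
|a_{tt}-cr_{ty}|+|vr_{tt}-ca_{ty}|\le C\big(1+|V|^2+|V_t|\big),\\
|F_{tt}-\mathbb A\eta_{tt}|+|U_{tty}-v\eta_{tt}|\le C\big(1+|V|^2+|a_t|+|r_t|\big).
\end{gather*}
Multiply the three evolution equations by $U_{tt}$, $a_t$ and $r_t$, and integrate. The coefficients $c_y$ and $v_t$ are bounded, and the term $\int v\mathbb A\eta_{tt}\cdot\eta_{tt}$ absorbs all other occurrences of $\eta_{tt}$. We find
\[
Y'\le CY+C\|V\|_4^4\le C\big(1+\|V\|_2^2\big)Y .
\]
Thus $Y$ is bounded, and $a$, $r$, $U_t$ are bounded in $H^1$.

We recover the space derivatives from the equations. By \eqref{lag}, the functions $F,q,z,\theta$ are bounded in $H^1$. Relation \eqref{eta} is an ordinary differential equation for $\log v$:
\[
(\log v)_t=M\cdot F+\ell z+m\big(p(v)+\tfrac12q^2\big).
\]
Gr\"onwall's inequality bounds $v$ in $H^1$, and then $\eta$ is bounded in $H^1$ as well. Now \eqref{lag}, $c\theta_y=vq$ and $U_y=v\eta$ bound $F,q,z,\theta,U$ in $H^2$. The same differential equation then bounds $v$ in $H^2$. The local theory extends the solution.
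\end{proof}

\subsection{Construction of the weight and end of the proof}\label{proof1}

Suppose now that $C^{-1}\le v\le C$ on $[0,T)$, with $T<\infty$. We must show that the solution extends beyond $T$.

\begin{lem}\label{L4}
We have $q\in L^4((0,T)\times\T)$.
\end{lem}

\begin{proof}
Let $T/2\le T'<T$ and $Q=(0,T')\times(0,1)$. The constants below are independent of $T'$. The wave energy $e=\frac12(z^2+vq^2)$ satisfies
\[
e_t=(cqz)_y-\tfrac12v\eta_1q^2-vhz .
\]
Let $\Upsilon$ be the primitive in $y$ of $u-\int u$ with mean zero. It is bounded, and $\Upsilon_t=F_1-\int F_1$. Since $|\int F_1|+\|\Upsilon_y\|_\infty\le C(1+D^{1/2})$,
\[
\ddt\int\Upsilon e=\int F_1e+O\Big(1+D+\int|\eta_1|q^2\Big).
\]
Insert $F_1=\sigma_1-p-\frac12q^2$ and integrate in time. The functions $\sigma_1$, $p$ and $\eta_1$ are bounded in $L^2(Q)$, and $q^2e\ge q^4/C$. Therefore
\begin{equation}\label{q4}
\|q\|_{L^4(Q)}^4\le C\big(1+\|q\|_{L^4(Q)}^2+\|z\|_{L^4(Q)}^2\big).
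\end{equation}

Ne\v cas' inequality \cite{Ne} states that $\|z-z_Q\|_{L^4(Q)}\le C\|\nabla_{t,y}z\|_{W^{-1,4}(Q)}$, where $z_Q$ is the mean value. The energy bounds $z_Q$. By \eqref{lag},
\[
z_y=(vq/c)_t,\qquad z_t=(cq)_y-kvq^2-vh .
\]
Moreover $L^{4/3}(Q)\subset W^{-1,4}(Q)$ and $\|q^2\|_{L^{4/3}(Q)}\le\|q\|_{L^2(Q)}\|q\|_{L^4(Q)}$. It follows that
\[
\|z\|_{L^4(Q)}\le C\big(1+\|q\|_{L^4(Q)}\big).
\]
Together with \eqref{q4}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1. The weight.} Take $s=0$ and $\Lambda=1+D+\|q\|_4^4$. By Lemma \ref{L4}, $\Lambda$ is integrable, and $\|F\|_2^2\le C\Lambda$. Let $\Psi^0$ be the primitive in $y$ of $M\cdot U-\int M\cdot U$ with mean zero, and set
\[
\Psi=\Psi^0+\int_0^\theta\ell(\vartheta)\,d\vartheta .
\]
The energy bounds $\Psi^0$ and $\theta$ uniformly, and hence $\Psi$. It also gives $\|\Psi_y\|_2\le C$. By \eqref{sob}, $|\Psi^0_y|\le C\Lambda^{1/2}$.

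Since $U_t=F_y$, the function $\partial_y(\Psi^0_t-M\cdot F)$ equals $M'\cdot(zU-\theta_yF)$ minus its mean. Its $L^1$ norm is therefore at most $C\Lambda^{1/2}$. The mean of $\Psi_t^0-M\cdot F$ is $-\int M\cdot F=O(\Lambda^{1/2})$. Thus \eqref{Psi} holds. In addition,
\[
\|\omega_y\|_2\le C,\qquad\|\omega_t\|_2\le C\Lambda^{1/2}.
\]

\emph{Step 2. The velocity.} From $U_{tt}=F_{ty}$ we get
\[
\ddt\,\tfrac18\int\omega|U_t|^2=-\tfrac14\int\omega F_t\cdot U_{ty}-\tfrac14\int\omega_yU_t\cdot F_t+\tfrac18\int\omega_t|U_t|^2 .
\]
By \eqref{Ut} and $\|U_t\|_\infty^2\le C\|U_t\|_2\|U_{ty}\|_2$, the last two integrals are bounded by
\[
CX^{1/4}(\cD+\Lambda X)^{3/4}\quad\text{and}\quad C(\Lambda X)^{1/2}(\cD+\Lambda X)^{1/2},
\]
respectively. Both are negligible. Since $v$ is bounded above, $\|a\|_v^2\le CX$, so $\int v|a|(|a|+|b|+|\eta_t|)$ is negligible too. By \eqref{Ft},
\[
\ddt\,\tfrac18\int\omega|U_t|^2\simeq-\tfrac14\int\omega v\big(\mathbb A\eta_t\cdot\eta_t-\eta_{1,t}b\big).
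\]

\emph{Step 3. Conclusion.} Add this to \eqref{key}, in which $h_t=O(|a|+|\eta_t|+\Theta^2)$. The terms $\eta_{1,t}b$ cancel, and we obtain
\[
\ddt\Big(\cX+\tfrac18\int\omega|U_t|^2\Big)\simeq-\int\omega v\Big(\tfrac32mb^2+\tfrac14\mathbb A\eta_t\cdot\eta_t\Big).
\]
Let $Z=C_0+\cX+\frac18\int\omega|U_t|^2$. By Lemma \ref{Lkey}, $Z$ is comparable to $X$ if $C_0$ is large. Choosing $\delta$ small and using $\|a\|_v^2\le CX$, we find
\[
Z'+C^{-1}\cD\le C\Lambda Z .
\]
Gr\"onwall's inequality gives the hypotheses of Lemma \ref{Lcont}, so the solution extends beyond $T$.
\end{proof}

\section{Global classical solutions: Proof of Theorem \ref{T2}}\label{S3}

In this section the constitutive law is \eqref{law}. Thus $M=(1/\nu,0)$, $m=1/\nu$ and $\ell=0$ in \eqref{eta}, and
\begin{equation}\label{logv}
\nu(\log v)_t=F_1+p+\tfrac12q^2 .
\end{equation}
We consider a smooth solution on $[0,T)$, $T<\infty$. For $0\le s\le t<T$ put
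\[
\Phi^s(t,y)=\int_s^tF_1(\tau,y)\,d\tau .
\]

\subsection{Upper bound on the density}

The first part of the next lemma follows the method of \cite{KS}.

\begin{lem}\label{Lrho}
The bound \eqref{vlow} holds with $v_-$ depending only on $T$, $\nu$, $\gamma$, $\min v(0,\cdot)$ and an upper bound for $E(0)$. Moreover,
\[
\|\Phi^s(t)\|_\infty\le C(t-s)^{1/6},
\]
where $C$ may depend on $\eps$ but not on $s$ or $t$.
\end{lem}

\begin{proof}
We have $\Phi^s_y=u(t)-u(s)$, so $\|\Phi^s_y\|_2\le CE(0)^{1/2}$. Since $\int v=1$ and $\int u_y=0$,
\[
\int vF_1=-\int vp-\tfrac12\int vq^2=-(\gamma-1)\eps^{-2}\int P(v)-\tfrac12\int vq^2 .
\]
Therefore
\[
\Big|\ddt\int v\Phi^s\Big|=\Big|\int vF_1-\int u\,\Phi^s_y\Big|\le CE(0).
\]
As $v\,dy$ is a probability measure, we conclude that $|\Phi^s|\le C_1:=C(E(0)^{1/2}+TE(0))$.

Suppose that $v(t,y)<1$. Let $s\ge0$ be the smallest time such that $v(\cdot,y)\le1$ on $[s,t]$. Then $v(s,y)\ge\min\{1,\min v(0,\cdot)\}$, and $p(\cdot,y)\ge0$ on $[s,t]$. By \eqref{logv}, $v(t,y)\ge v(s,y)e^{-C_1/\nu}$. This proves the first assertion.

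It follows that $\|F_1\|_1\le C\int v|F_1|\le C(1+D^{1/2})$. Hence $\|\Phi^s(t)\|_1\le C(t-s)^{1/2}$. The second assertion now follows from the inequality
\[
\|\Phi\|_\infty\le C\big(\|\Phi\|_1+\|\Phi\|_1^{1/3}\|\Phi_y\|_2^{2/3}\big).\qedhere
\]
\end{proof}

\subsection{Closing the estimate near vacuum}

Step 2 in the proof of Theorem \ref{T1} used an upper bound on $v$, which we do not have here. We therefore multiply the velocity equations by a constant instead of $\omega$. The cross terms no longer cancel, and we control them by \eqref{cond}.

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $T=T_\eps<\infty$. Take $s<T$, to be chosen close to $T$, and put
\[
\Psi=\Phi^s/\nu,\qquad\Lambda=1+D .
\]
Then $\Psi_t=\varphi$ and $\nu\Psi_y=u(t)-u(s)$. By \eqref{sob} and Lemma \ref{Lrho}, condition \eqref{Psi} holds, so Lemma \ref{Lkey} applies.

Write $G=F_2=\sigma_2$. By \eqref{law},
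\[
F_{1,t}=\nu\eta_{1,t}-b+O(\Theta),\qquad\eta_{2,t}=\alpha^{-1}G_t+\beta a,\qquad h_t=\gamma_*a-\beta G_t .
\]
Let $\lambda=(k_1k_3)^{-3/4}$. From $U_{tt}=F_{ty}$, \eqref{Ft} and \eqref{negl},
\[
\ddt\int\Big(\tfrac\lambda8u_t^2+\tfrac\lambda2w_t^2\Big)\simeq-\lambda\int v\Big(\tfrac14(\nu\eta_{1,t}-b)\eta_{1,t}+\alpha^{-1}G_t^2+\beta aG_t\Big).
\]
Adding \eqref{key}, we obtain
\begin{equation}\label{Q}
\ddt\Big(\cX+\int\big(\tfrac\lambda8u_t^2+\tfrac\lambda2w_t^2\big)\Big)\simeq-\int v\,\mathcal Q,
\end{equation}
where
\begin{align*}
\mathcal Q={}&\frac{\lambda\nu}4\eta_{1,t}^2+\frac{\omega-\lambda}4\eta_{1,t}b+\frac\lambda\alpha G_t^2-\beta(\omega-\lambda)aG_t\\
&+\omega\Big(\frac3{2\nu}b^2-3kab+\gamma_*a^2\Big).
\end{align*}

We claim that $\mathcal Q$ is a positive definite form in $(\eta_{1,t},G_t,a,b)$ when $\Psi=0$. Put $\varsigma=(\omega-\lambda)^2/(\omega\lambda)$. The minimum of $\mathcal Q$ over $\eta_{1,t}$ and $G_t$ is
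\[
\omega\Big[\Big(\frac32-\frac\varsigma{16}\Big)\frac{b^2}\nu-3kab+\Big(\gamma_*-\frac{\alpha\beta^2\varsigma}4\Big)a^2\Big].
\]
Let $L=|\log(k_1/k_3)|$, so that $K=\sinh(L/2)$. For $\Psi=0$ we have $\omega=c^{-3}$ and $|\log(\omega/\lambda)|\le\frac34L$. By the convexity of $\sinh$ on $[0,\infty)$,
\[
\varsigma=4\sinh^2\big(\tfrac12\log(\omega/\lambda)\big)\le4\sinh^2\big(\tfrac38L\big)\le\tfrac94K^2 .
\]
Condition \eqref{cond} implies $K<1$. Also $\alpha\beta^2\le\gamma_1$. The bracket is therefore at least
\[
\frac5{4\nu}b^2-3K|a||b|+\Big(\gamma_*-\frac9{16}\gamma_1K^2\Big)a^2 .
\]
This expression is positive definite if $\big(\frac95\nu+\frac9{16}\gamma_1\big)K^2<\gamma_*$, which follows from \eqref{cond}. The claim is proved.

By continuity and periodicity in $\theta$, the form $\mathcal Q$ remains uniformly positive definite for $|\Psi|\le\delta_0$, where $\delta_0>0$ depends only on the coefficients. By Lemma \ref{Lrho} we can fix $s$ so that $|\Psi|\le\delta_0$ on $[s,T)$. Then $\int v\mathcal Q\ge C^{-1}\cD$.

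Let $Z$ be the functional differentiated in \eqref{Q}, plus a large constant. It is comparable to $X$, and
\[
Z'+C^{-1}\cD\le C(1+D)Z\qquad\text{on }[s,T).
\]
By Gr\"onwall's inequality and Lemma \ref{Lcont}, the solution extends beyond $T$. This contradiction shows that $T_\eps=\infty$.
\end{proof}

\section{The incompressible limit: Proof of Theorem \ref{T3}}\label{S4}

\subsection{Convergence rate}

Fix $T<T_*$. In this subsection constants are independent of $\eps$, and we omit the superscript $\eps$. The initial energy does not depend on $\eps$, so Lemma \ref{Lrho} gives $v\ge v_-$ on $[0,T]$ uniformly in $\eps$. Hence $(v-1)^2/v\le CP(v)$.

We evaluate the limit solution at $(t,y)$ and put
\[
\bar z=\bar\theta_t,\qquad\bar c=c(\bar\theta),\qquad\bar k=k(\bar\theta),\qquad\bar q=\bar c\bar\theta_y,\qquad\bar\eta_2=\bar w_y .
\]
A tilde denotes a difference, for instance $\tilde q=q-\bar q$. The modulated energy is
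\[
\cE=\int\Big(\tfrac12\big(u^2+\tilde w^2+\tilde\theta^2+\tilde z^2+v\tilde q^2\big)+\eps^{-2}P(v)\Big).
\]
It satisfies $\cE(0)=0$ and
\begin{equation}\label{v1}
\Big(\int|v-1|\Big)^2\le\int\frac{(v-1)^2}v\le C\eps^2\cE .
\end{equation}

From \eqref{lag} and \eqref{isys}, using $(vq)_t=(cz)_y$ and $\bar q_t=(\bar c\bar z)_y$, we get
\begin{align*}
\tilde z_t&=c\tilde q_y+(c-\bar c)\bar q_y-v\tilde h-(v-1)\bar h,\\
\tfrac12(v\tilde q^2)_t&=\tilde q\Big((c\tilde z)_y+\big((c-\bar c)\bar z\big)_y-(v-1)\bar q_t\Big)-\tfrac12v_t(q^2-\bar q^2),\\
\ddt\,\tfrac12\int\tilde w^2&=-\int\tilde\sigma_2\big(v\tilde\eta_2+(v-1)\bar\eta_2\big),\\
\ddt\int\big(\tfrac12u^2+\eps^{-2}P(v)\big)&=-\nu\|\eta_1\|_v^2+\tfrac12\int v_tq^2 .
\end{align*}
Multiply the first equation by $\tilde z$, integrate the first two, and add all four. The terms $c\tilde z\tilde q_y$ and $\tilde q(c\tilde z)_y$ cancel after integration, and so do the terms $v_tq^2$.

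Since $c_y=kvq$ and $\bar c_y=\bar k\bar q$,
\[
\big|\big((c-\bar c)\bar z\big)_y\big|\le C\big(|\tilde\theta|+v|\tilde q|+|v-1|\big).
\]
By \eqref{law}, $\tilde\sigma_2\tilde\eta_2+\tilde h\tilde z=\alpha^{-1}\tilde\sigma_2^2+\gamma_*\tilde z^2$. This dissipation absorbs the terms $(v-1)\tilde\sigma_2\bar\eta_2$ and $(v-1)\tilde z\bar h$, up to an error $C\int(v-1)^2/v$. The remaining term is
\[
\tfrac12\int v_t\bar q^2=\ddt\,\tfrac12\int(v-1)\bar q^2-\int(v-1)\bar q\bar q_t .
\]
With $\tilde\theta_t=\tilde z$ and \eqref{v1}, we arrive at
\[
\ddt\Big(\cE-\tfrac12\int(v-1)\bar q^2\Big)\le C(\cE+\eps^2),\qquad\Big|\int(v-1)\bar q^2\Big|\le\cE+C\eps^2 .
\]
Gr\"onwall's inequality gives
\begin{equation}\label{rate}
\cE\le C\eps^2\qquad\text{on }[0,T].
\end{equation}

The particle starting from $y$ is at a position $x(t,y)$ with $x_y=v$. Since $\int u=0$, we have $\int(x-y)=0$. By \eqref{v1} and \eqref{rate}, $|x(t,y)-y|\le C\eps^2$. The limit solution is smooth on $[0,T]$, so we may evaluate it at $x(t,y)$ instead of $y$. Finally $dy=\rho\,dx$ and $\int(\rho-1)^2dx=\int(v-1)^2v^{-1}dy$. This proves part (1).

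\subsection{Lifespan of the limit solution}

We now consider only \eqref{isys}, so we drop the bars and write $G=\sigma_2$. The system is
\[
w_t=G_x,\qquad G=\alpha(w_x-\beta z),\qquad z_t+\gamma_*z-\beta G=cq_x,\qquad q_t=cz_x+kqz .
\]
The energy $\frac12\int(w^2+z^2+q^2)\,dx$ is at most its initial value $E_0$.

The coupling with $w$ is linear and dissipative, with constant coefficients, and $c_x=kq$. The usual $H^n$ estimates for $(w,z,q)$ therefore close as long as $z$ and $q$ are bounded. Consequently,
\begin{equation}\label{crit}
T_*<\infty\quad\Longrightarrow\quad\sup_{[0,T_*)\times\T}\big(|z|+|q|\big)=\infty .
\end{equation}

As in \cite{CHL}, the stress $G$ is controlled by the energy. Indeed,
\[
G_t-\alpha G_{xx}+\alpha\beta^2G=-\alpha\beta\big((cq)_x-kq^2-\gamma_*z\big).
\]
The periodic heat kernel $H$ satisfies $\|H_x(t)\|_2\le Ct^{-3/4}$ and $\|H(t)\|_\infty\le C(1+t^{-1/2})$. Duhamel's formula gives
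\begin{equation}\label{G}
\|G(t)\|_\infty\le\|G(0)\|_\infty+C_T\big(E_0^{1/2}+E_0\big),\qquad t<\min\{T,T_*\}.
\end{equation}
The Riemann variables $R=z+q$ and $S=z-q$ satisfy
\begin{equation}\label{RS}
\begin{aligned}
R_t-cR_x&=\tfrac k4(R^2-S^2)-\tfrac{\gamma_*}2(R+S)+\beta G,\\
S_t+cS_x&=\tfrac k4(S^2-R^2)-\tfrac{\gamma_*}2(R+S)+\beta G .
\end{aligned}
\end{equation}
If $k_1=k_3$, then $k=0$. In that case \eqref{G} and \eqref{RS} bound $R$ and $S$ on bounded time intervals, and \eqref{crit} gives part (2).

\smallskip
Now let $k_1\ne k_3$, and choose $\theta_*$ with $k(\theta_*)=2k_0>0$. Take $\theta_0\equiv\theta_*$. Let $z_0$ be smooth, with mean zero, with $\|z_0\|_2$ small, and with
\[
z_0(0)=2+\max\{4\gamma_*,16\}/k_0 .
\]
Let $w_0$ be the primitive of $\beta z_0$ with mean zero. Then $G(0)=0$, and $E_0\le C\|z_0\|_2^2$ is as small as we please.

Suppose that $T_*\ge1$. For $t<1$ we have $|\theta-\theta_*|+|G|\le CE_0^{1/2}$. In particular $k(\theta)\ge k_0$ if $E_0$ is small. Let $x(t)$ solve $x'=-c$ with $x(0)=0$. The density $e=\frac12(z^2+q^2)$ satisfies
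\[
e_t=(cqz)_x-\gamma_*z^2+\beta Gz .
\]
Since $qz-e=-\frac12S^2$, an integration by parts gives
\[
\ddt\int_0^1\zeta\,e\big(t,x(t)+\zeta\big)\,d\zeta=-\tfrac12\big(cS^2\big)\big(t,x(t)\big)+O(E_0).
\]
Thus $\int_0^tS^2(\tau,x(\tau))\,d\tau\le CE_0$. For small $E_0$, the first equation of \eqref{RS} now yields, along $x(t)$,
\[
R(t)\ge z_0(0)-1+\int_0^t\Big(\tfrac{k_0}4R^2-\tfrac{\gamma_*}2R\Big)d\tau .
\]
The integrand is at least $\frac{k_0}8R^2$ when $R\ge4\gamma_*/k_0$. By the choice of $z_0(0)$, the variable $R$ stays in this range and becomes infinite before $t=\frac12$. This is a contradiction, so $T_*<1$.

Finally, let $T_*<\infty$ for any data as in the theorem. By \eqref{rate}, at each time $t<T_*$ the functions $z^\eps$ and $q^\eps$ converge in $L^2(dy)$ to the corresponding functions of the limit solution. The $L^\infty$ norm is lower semicontinuous under this convergence. Together with \eqref{crit}, this gives the last assertion of part (3). The proof of Theorem \ref{T3} is complete.\hfill$\square$

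\end{document}
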